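\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Energy trapping for the electromagnetic Helmholtz equation]{Energy trapping and a Cantor set of non-radiating frequencies for the electromagnetic Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
(\nabla+ib(x))^2u+n(x)u=f,\qquad x\in\R^2,
$$
when the index $n$ has an angular limit at infinity and the magnetic field has the critical size $\beta(x/|x|)/|x|$. No smallness is assumed. We treat the energies at which the limit medium has no radial ray. Up to a null set, they split into two classes according to the dynamics of a circle diffeomorphism. At the hyperbolic energies the usual limiting absorption principle holds. At almost every Diophantine energy nothing is radiated: the limiting absorption principle holds in the form
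$$
\int_{\R^2}(1+|x|)^{2s}|u|^2\,dx\le C_s\int_{\R^2}(1+|x|)^{2s+6}|f|^2\,dx\qquad\text{for all } s\ge0 .
$$
If the electric potential vanishes at infinity, then for a generic positive profile $\beta$ and almost every value of a short range coupling, the absolutely continuous spectrum is $[0,\infty)$, there is no singular continuous spectrum, and eigenvalues are dense in a Cantor set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Helmholtz equation
\begin{equation}\label{helm}
(\nabla+ib(x))^2u(x)+n(x)u(x)=f(x),\qquad x\in\R^2,
\end{equation}
with a magnetic potential $b$ and an index of refraction $n$. Write $x=r(\cos\theta,\sin\theta)$ and $B=\partial_1b_2-\partial_2b_1$. We suppose that both the index and the field keep an angular dependence at infinity:
$$
n(x)\to n_\infty(\theta),\qquad rB(x)\to\beta(\theta)\qquad\text{as } r\to\infty .
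$$
A field of this size bends the rays as much as the variation of $n_\infty$ does. We want to know whether the limiting absorption principle holds, and where the energy emitted by the source $f$ goes.

The case $\beta=0$ has a long history. In 1972, Ikebe and Sait\=o \cite{IS} proved the limiting absorption principle for constant $n_\infty$ and short range magnetic fields. In 1987, Sait\=o \cite{S} allowed a small angular variation of the index, at the price of a nonspherical radiation condition. Herbst \cite{He} found that for potentials homogeneous of degree zero the waves escape along the critical directions of $n_\infty$; the scattering theory was developed in \cite{HS,HMV}. Perthame and Vega \cite{PV} expressed this concentration through the estimate
\begin{equation}\label{conc}
\int |n_\infty'(\theta)|^2\frac{|u|^2}{1+|x|}\,dx<\infty
\end{equation}
and related it to an explicit Sommerfeld condition. Zubeldia \cite{Z}, whose paper is our starting point, extended both results to magnetic fields. Her hypotheses include the square summability of $|x||B|$ over dyadic annuli, which forces $\beta=0$.

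Much less is known when $\beta\ne0$. For a rotationally symmetric field with $rB\to\beta$ and no electric potential, Miller and Simon \cite{MS} found by separation of variables that the spectrum is dense pure point below $\beta^2$ and absolutely continuous above. Cornean, Herbst and Skibsted \cite{CHS1} considered nonconstant profiles $\beta$ without zeros. They proved that above a certain critical energy all waves escape along a logarithmic spiral. In \cite{CHS2} they studied media that admit radial rays. A sharp general upper bound for the eigenvalues is due to Avramska-Lukarska, Hundertmark and Kova\v{r}\'{\i}k \cite{AHK}. We know of no published result on the spectral type below the critical energy of \cite{CHS1} when $\beta$ is not constant. This is the problem solved here, for almost every energy. The answer is that localization and radiation both occur, and that they are generically interlaced at all scales of the energy axis.

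Let us state our assumptions. Put $\T=\R/2\pi\mathbb Z$, $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=(-\sin\theta,\cos\theta)$. We take $n=\lambda-V-Q$, where $\lambda$ is the energy, $b$ and $V$ are real and smooth on $\R^2$, and $Q$ is real and measurable. We require that, for some $\beta,V_\infty\in C^\infty(\T)$ and $0<\mu\le1$,
\begin{gather}
\big|\nabla^j\big(b-\beta(\theta)e^\perp(\theta)\big)\big|+\big|\nabla^j\big(V-V_\infty(\theta)\big)\big|\le C_jr^{-\mu-j}\qquad(r\ge1,\ j\ge0),\label{hyp1}\\
|Q(x)|\le C\jx^{-2-\mu}.\label{hyp2}
\end{gather}
The operators
$$
H_0=-(\nabla+ib)^2+V,\qquad H=H_0+Q
$$
are self-adjoint on $H^2(\R^2)$, and \eqref{helm} reads $(\lambda-H)u=f$.

For $\lambda>\max V_\infty$ let $\kappa=n_\infty^{1/2}=(\lambda-V_\infty)^{1/2}$. Denote by $\alpha$ the direction of the velocity of a ray and put $\varphi=\alpha-\theta$. In a suitable time variable $\tau$, the rays of the limit medium solve
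\begin{equation}\label{rays}
\dot\theta=\kappa(\theta)\sin\varphi,\qquad
\dot\alpha=\omega:=\beta(\theta)+\kappa'(\theta)\cos\varphi,\qquad
\dot r=r\kappa(\theta)\cos\varphi .
\end{equation}
The radial rays correspond to the zeros of $\beta\pm\kappa'$. For $\beta=0$ these are the critical directions in \eqref{conc}. There is no radial ray exactly when $|\beta|>|\kappa'|$ on $\T$, and this is the situation we study. After a complex conjugation, it means that
\begin{equation}\label{hyp3}
\beta>0,\qquad \lambda\in\Lambda:=(\lambda_*,\infty),\qquad \lambda_*=\max_{\T}\Big(V_\infty+\frac{(V_\infty')^2}{4\beta^2}\Big).
\end{equation}
We assume \eqref{hyp1}, \eqref{hyp2} and $\beta>0$ from now on. If $V_\infty=0$, then $\Lambda=(0,\infty)$.

For $\lambda\in\Lambda$ the angle $\alpha$ increases along every ray. Let $F_\lambda(\theta_0)$ be the value of $\theta$ at $\alpha=2\pi$ on the solution that has $\theta=\theta_0$ at $\alpha=0$. This is the lift of a circle diffeomorphism, with rotation number
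$$
\rho(\lambda)=\lim_{m\to\infty}\frac{F_\lambda^m(\theta_0)-\theta_0}{2\pi m}.
$$
We distinguish two sets of energies.
\begin{itemize}
\item $\lambda\in\cN$ (hyperbolic energies) if $\rho(\lambda)=\ell/q$ is rational and $(F^q_\lambda)'\neq1$ at every solution of $F_\lambda^q(\theta)=\theta+2\pi\ell$.
\item $\lambda\in\cD$ (Diophantine energies) if there are $\gamma,N>0$ such that $|q\rho(\lambda)-\ell|\ge\gamma q^{-N}$ for all integers $\ell$ and $q\ge1$.
\end{itemize}
These sets depend only on $\beta$ and $V_\infty$. Our first result describes them.

\begin{thm}\label{thm1}
\begin{itemize}
\item[(i)] The function $\rho$ is continuous and nondecreasing, $\cN$ is open, and almost every $\lambda\in\Lambda$ belongs to $\cN\cup\cD$.
\item[(ii)] For every $\lambda_0\in\cD$ and every $N$,
\begin{equation}\label{density}
\big|(\lambda_0-\epsilon,\lambda_0+\epsilon)\setminus\cD\big|=O(\epsilon^N)\qquad\text{as }\epsilon\to0 .
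\end{equation}
If $V_\infty=0$, then $\cD$ is bounded and has positive measure, whatever $\beta$ is.
\item[(iii)] Given $V_\infty$, the set $\cN$ is dense in $\Lambda$ for all $\beta$ in a residual subset of $C^\infty(\T;(0,\infty))$.
\end{itemize}
\end{thm}

Let $\|u\|_s=\|\jx^su\|_{L^2}$ and let $L^2_s$ be the corresponding space. We call $u$ \emph{tempered} if it lies in some $L^2_s$, and \emph{rapidly decaying} if it lies in all of them. The main result of the paper is part (i) of the next theorem.

\begin{thm}\label{thm2}
There is a Borel set $\cE\subset\Lambda$ of measure zero, independent of $Q$ and containing $\Lambda\setminus(\cN\cup\cD)$, such that the following holds.
\begin{itemize}
\item[(i)] Let $\lambda\in\cD\setminus\cE$. If $f$ is rapidly decaying, so is every tempered solution $u\in H^2_{\rm loc}$ of \eqref{helm}. If $\lambda$ is an eigenvalue of $H$, its multiplicity is finite. If it is not, then for every $s\ge0$
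\begin{equation}\label{main}
\|(H-\lambda-i\varepsilon)^{-1}f\|_s\le C_{s,\lambda}\|f\|_{s+3},\qquad 0<|\varepsilon|\le1 .
\end{equation}
In that case, for rapidly decaying $f$, the two limits $(\lambda\pm i0-H)^{-1}f$ exist in every $L^2_s$ and coincide with the unique tempered solution of \eqref{helm}.
\item[(ii)] The eigenvalues of $H$ in $\cN$ have finite multiplicity and do not accumulate in $\cN$. Away from them, the limits $(\lambda\pm i0-H)^{-1}:L^2_s\to L^2_{-s}$ exist for $s>1/2$, locally uniformly in $\lambda\in\cN$.
\end{itemize}
\end{thm}

Thus at almost every Diophantine energy no radiation condition is needed. The flux $\operatorname{Im}\int f\bar u$ is zero, and the energy stays near the source instead of concentrating along directions at infinity. We next give the consequences for the spectrum.

\begin{thm}\label{thm3}
\begin{itemize}
\item[(i)] On $\Lambda$, the absolutely continuous part of $H$ is carried by $\cN$ and the singular continuous part by $\cE\setminus\cN$. Moreover $\sigma_{ac}(H)\cap\Lambda=\overline{\cN}\cap\Lambda$.
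\item[(ii)] For almost every $t\in\R$, the operator $H_t=H+t\jx^{-3}$ has no singular continuous spectrum in $\Lambda$. On $\Lambda\setminus\cN$ its spectrum is pure point, with rapidly decaying eigenfunctions. Its eigenvalues in $\cD$ accumulate at every point of $\cD$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $V_\infty=0$. For every $\beta$ in a residual subset of $C^\infty(\T;(0,\infty))$ and almost every $t$,
$$
\sigma_{ac}(H_t)=[0,\infty),\qquad\sigma_{sc}(H_t)=\emptyset,
$$
and $H_t$ has a set of eigenvalues that is dense in the Cantor set $\overline\cD$, which has positive measure.
\end{cor}

It is instructive to compare this with the example of Miller and Simon. If $\beta$ is constant and $V_\infty=0$, then $\dot\varphi=\beta-\sqrt\lambda\sin\varphi$, and one finds
$$
\rho(\lambda)=1-\sqrt{1-\lambda/\beta^2}\quad(0<\lambda\le\beta^2),\qquad\cN=(\beta^2,\infty).
$$
By Theorem \ref{thm3}, the pure point spectrum in $(0,\beta^2)$ survives every nonradial long range perturbation allowed by \eqref{hyp1}, for almost every $t$. By Corollary \ref{cor}, a generic modulation of $\beta$ breaks it up: a dense family of absolutely continuous intervals opens, and localization persists on a Cantor set. The spiralling regime of \cite{CHS1} corresponds to $\rho=1$.

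\begin{remark}
We do not decide whether the null set $\cE$ can carry spectrum, nor whether $\cD$ contains eigenvalues for every value of $t$. We also make no claim for $\lambda\le\lambda_*$ or in higher dimensions.
\end{remark}

The idea behind Theorem \ref{thm2}(i) is the following. At a Diophantine energy the rays have a first integral comparable to $|x|$. At distance $T$ from the origin, the Weyl quantization of a cut-off in this integral commutes with the equation up to an error $O(T^{-3})$. A disc of radius $T$ has only $O(T^2)$ eigenvalues in a bounded interval, so for most energies its resolvent is hardly larger than $T^2$. Almost a full power of $T$ is therefore gained at each dyadic scale. This comparison of exponents is where the proof uses the dimension.

Several ingredients are borrowed. The measure theory of rotation numbers follows Herman \cite{Her1,Her2} and Tsujii \cite{Ts}. Combining barriers with the exclusion of resonant energies and with spectral averaging is classical in localization theory \cite{FS,SS,SW,CH}. Becker and Yang \cite{BY} recently used that scheme, with specially built potential barriers, to disprove Simon's $L^2$ conjecture. Here the barriers are invariant tori of a given medium. Theorem \ref{thm2}(ii) is a standard application of Mourre's method with an escape function \cite{M,GM}, included to complete the picture. Similar dynamics govern internal waves: see \cite{CS,DZ} for the hyperbolic case, and \cite{CL} for the smallness of the spectral measure near a Diophantine frequency.

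In Section \ref{sec2} we study the rays and prove Theorem \ref{thm1}. Section \ref{sec3} contains the basic decay estimate. Theorem \ref{thm2} is proved in Section \ref{sec4}, and Theorem \ref{thm3} and its corollary in Section \ref{sec5}. The Appendix collects the facts from the Weyl calculus that we use, together with two known lemmas.

\subsection*{Notation}
We write $\jx=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the norm of $L^2(\R^2)$ or of a bounded operator on it. The constants $C,c>0$ may change from line to line. They may depend on $\lambda$ and on the medium, but not on the scale $T$ or on $\varepsilon$. The Poisson bracket is $\{p,a\}=\partial_\xi p\cdot\partial_xa-\partial_xp\cdot\partial_\xi a$.

\section{The ray equation. Proof of Theorem \ref{thm1}}\label{sec2}

The Weyl symbol of $H_0$ is $p=|\xi+b|^2+V$. Let $\lambda\in\Lambda$ and let $|x|$ be so large that $k=(\lambda-V)^{1/2}$ is positive. We parametrize the surface $\{p=\lambda\}$ by $(x,\alpha)$, where $\xi+b=k\,e(\alpha)$. The Hamilton field of $p$ is then $2Z$, with
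\begin{equation}\label{Z}
Z=k\,e(\alpha)\cdot\nabla_x+\big(B+e^\perp(\alpha)\cdot\nabla k\big)\partial_\alpha .
\end{equation}
This field preserves $dx\,d\alpha$. For $k=\kappa(\theta)$ and $B=\beta(\theta)/r$ we denote it by $Z_\infty$. The flow of $rZ_\infty$ is \eqref{rays}.

We use the elementary properties of the rotation number without comment. In particular, $\rho>\ell/q$ if and only if $F^q>\id+2\pi\ell$ everywhere. We also use the theorem of Herman and Yoccoz \cite{Y}: \emph{a $C^\infty$ orientation preserving circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation.}

\subsection{Monotonicity}
The whole section rests on one identity.

\begin{lem}\label{lemvar}
Let $\lambda$, $\beta$ and a solution of \eqref{rays} depend smoothly on a parameter $s$. Regard $\theta$ as a function of $(\alpha,s)$ and put
$$
w=r\Big(\omega\,\partial_s\theta+\frac{\partial_s\lambda}{2\kappa}\cos\varphi\Big).
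$$
Then, along the solution,
\begin{equation}\label{var}
\dot w=r\Big(\frac{\partial_s\lambda}{2}-(\partial_s\beta)(\theta)\,\dot\theta\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $v=\kappa\sin\varphi$, and regard $v$ and $\omega$ as functions of $(\theta,\alpha,s)$. Differentiating $d\theta/d\alpha=v/\omega$ in $s$, we find that $W=\omega\,\partial_s\theta$ satisfies
$$
\dot W=(v_\theta+\omega_\alpha)W+\omega v_s-v\omega_s .
$$
Here $v_\theta+\omega_\alpha=-\kappa\cos\varphi=-\dot r/r$. With $m=\partial_s\lambda/(2\kappa)$ we have $v_s=m\sin\varphi$ and $\omega_s=\partial_s\beta+m'\cos\varphi$. Hence
$$
r^{-1}\frac{d}{d\tau}(rW)=m\omega\sin\varphi-m'v\cos\varphi-v\,\partial_s\beta .
$$
Since $\dot\varphi=\omega-v$, we also have
$$
r^{-1}\frac{d}{d\tau}(rm\cos\varphi)=m\kappa+m'v\cos\varphi-m\omega\sin\varphi .
$$
The sum of these identities is \eqref{var}.
\end{proof}

Let $r_j$ and $\omega_j$ be the values of $r$ and $\omega$ at $\alpha=2\pi j$. If only the initial angle $\theta_0$ is varied, \eqref{var} gives
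\begin{equation}\label{radius}
r_j\,\omega_j\,(F_\lambda^j)'(\theta_0)=r_0\,\omega_0,\qquad j\in\mathbb Z .
\end{equation}

The map $F_\lambda$ need not increase with $\lambda$, but it does so in a suitable moving coordinate.

\begin{lem}\label{lemmono}
There is a smooth family $g_\lambda$, $\lambda\in\Lambda$, of lifts of circle diffeomorphisms such that $G_\lambda=g_\lambda^{-1}\circ F_\lambda\circ g_\lambda$ satisfies $\partial_\lambda G_\lambda>0$.
\end{lem}

\begin{proof}
Let $\lambda\mapsto g_\lambda(y)$ solve
$$
\big(\beta(g)+\kappa'(g)\cos g\big)\,\partial_\lambda g+\frac{\cos g}{2\kappa(g)}=0,
$$
with $g_{\lambda_1}(y)=y$ for some fixed $\lambda_1\in\Lambda$. The coefficients are periodic in $g$, so this defines lifts of diffeomorphisms for all $\lambda\in\Lambda$.

Fix $y$ and apply Lemma \ref{lemvar} with $s=\lambda$ to the ray with $\theta=g_\lambda(y)$ at $\alpha=0$. By the choice of $g_\lambda$, we have $w=0$ at $\alpha=0$. At $\alpha=2\pi$ the angle is $g_\lambda(G_\lambda(y))$, so the same equation gives
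$$
w=r_1\,\omega_1\,g_\lambda'(G_\lambda(y))\,\partial_\lambda G_\lambda(y).
$$
As $\dot w=r/2>0$, the claim follows.
\end{proof}

\subsection{The measure of the two sets}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
The rotation number is continuous, and it is nondecreasing by Lemma \ref{lemmono}. The set $\cN$ is open because simple zeros of the periodic function $F_\lambda^q-\id-2\pi\ell$ persist, and no others appear, under small changes of $\lambda$.

Let $J\subset\Lambda$ be a compact interval. For $\lambda<\lambda'$ in $J$ we have $G^q_{\lambda'}\ge G^q_\lambda+c(\lambda'-\lambda)$, with $c$ independent of $q$. If $\rho(\lambda)>\ell/q$, it follows that
$$
q\rho(\lambda')\ge\ell+\frac{c}{2\pi}(\lambda'-\lambda).
$$
The same argument applies to the left of $\ell/q$. Hence
$$
\big|\{\lambda\in J:\ 0<|\rho(\lambda)-\ell/q|<q^{-4}\}\big|\le Cq^{-3}.
$$
For each $q$ only $O(q)$ values of $\ell$ matter. By the Borel--Cantelli lemma, almost every $\lambda$ with irrational $\rho(\lambda)$ lies in $\cD$.

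Finally, since $\partial_\lambda G^q_\lambda>0$, the set $\{(\lambda,y):G^q_\lambda(y)=y+2\pi\ell\}$ is locally a smooth graph $\lambda=\lambda(y)$. The periodic points with multiplier one are the critical points of $\lambda(y)$. By Sard's theorem, almost every $\lambda$ with rational $\rho(\lambda)$ lies in $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Let $\lambda_0\in\cD$. After a fixed smooth conjugation we may assume that $G_{\lambda_0}=\id+\Omega_0$, where $\Omega_0=2\pi\rho(\lambda_0)$. Suppose that, for some $j\ge1$ and some polynomial $\Omega$,
$$
G_\lambda=\id+\Omega(\lambda)+(\lambda-\lambda_0)^j\phi+O(|\lambda-\lambda_0|^{j+1}).
$$
Let $\bar\phi$ be the mean of $\phi$. By the Diophantine condition, the equation $\chi(\cdot+\Omega_0)-\chi=\phi-\bar\phi$ has a smooth periodic solution. Conjugation by $\id+(\lambda-\lambda_0)^j\chi$ replaces $\phi$ by $\bar\phi$, which we absorb in $\Omega$. At the first step $\phi=\partial_\lambda G_{\lambda_0}>0$, so $\Omega'(\lambda_0)>0$.

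We repeat this $2N+1$ times and take $s=\Omega(\lambda)$ as the new parameter. On the interval $S=\Omega([\lambda_0-\epsilon,\lambda_0+\epsilon])$ the conjugated family has the form
$$
\widetilde G_s=\id+s+\phi_s,\qquad \|\phi_s\|_{C^5}+\|\partial_s\phi_s\|_{\infty}\le\delta:=C\epsilon^{2N}.
$$
Let $\varrho(s)$ be $2\pi$ times its rotation number, so that $|\varrho(s)-s|\le\delta$. Put $\gamma=\delta^{1/2}$, and let $S'$ be the set of $s\in S$ for which $\varrho(s)/2\pi$ satisfies \eqref{dioph} with this $\gamma$. The numbers that violate \eqref{dioph} have measure $O(\gamma)$ in any bounded interval. Therefore
$$
|\varrho(S')|\ge|S|-2\delta-C\gamma .
$$

For $s\in S'$, Lemma \ref{lemherman} gives a conjugacy $h$ between $\widetilde G_s$ and the rotation by $\varrho(s)$, with $\|h'-1\|_\infty\le C\gamma$. For any $s'\in S$, the map $h^{-1}\circ\widetilde G_{s'}\circ h$ is then within $(1+C\gamma)|s'-s|$ of that rotation. Hence
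$$
|\varrho(s')-\varrho(s)|\le(1+C\gamma)|s'-s| ,
$$
and so $|\varrho(S')|\le(1+C\gamma)|S'|$. We conclude that $|S\setminus S'|\le C\gamma=O(\epsilon^N)$, which is \eqref{density}.

Now let $V_\infty=0$. Then $|F_\lambda-\id|\le2\pi\sqrt\lambda/\min\beta$, so $\rho\to0$ as $\lambda\to0$. For $\sqrt\lambda>\max\beta$, the strip $0\le\varphi\le\pi/2$ is forward invariant under $\dot\varphi=\beta-\sqrt\lambda\sin\varphi$, so $\rho=1$. Thus $\cD$ is bounded, and it is nonempty because $\rho$ takes every value in $(0,1)$. By \eqref{density} it has positive measure.
\end{proof}

\subsection{Generic profiles}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Fix a bounded open interval $J$ with rational endpoints, and consider the open set of profiles $\beta$ for which $\overline J\subset\Lambda$. In this set the condition $J\cap\cN\neq\emptyset$ is open. It suffices to prove that it is dense.

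\textbf{Step 1.} Suppose that $J\cap\cN=\emptyset$. We claim that $\rho$ is strictly increasing on $J$, and that
\begin{equation}\label{closed}
F_\lambda^q=\id+2\pi\ell\qquad\text{whenever }\lambda\in J\text{ and }\rho(\lambda)=\ell/q .
\end{equation}
Indeed, $\cD$ is dense in $J$ by part (i). At a point of $\cD$ the map $G_\lambda$ is conjugate to a rotation, so Lemma \ref{lemmono} shows that $\rho$ increases strictly there. This gives the first assertion. If \eqref{closed} failed, the function $G^q_\lambda-\id-2\pi\ell$ would have a zero without vanishing identically. It would then take both signs for all energies in a one-sided neighbourhood of $\lambda$. So $\rho$ would be constant on an interval, a contradiction.

\textbf{Step 2.} Keep the assumption of Step 1 and choose $\lambda_0\in J$ with $\rho(\lambda_0)=\ell/q$ in lowest terms. By \eqref{closed} and \eqref{radius}, all rays at this energy are closed. For a ray $\Gamma$, run over one period, and for $\eta\in C^\infty(\T)$, put
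$$
\mathcal T(\Gamma)=\frac12\oint_\Gamma r\,d\tau,\qquad M_\eta(\Gamma)=\oint_\Gamma r\,\eta(\theta)\,d\theta .
$$
We show that $M_\eta/\mathcal T$ is not constant for some $\eta$. We have $M_\eta(\Gamma)=\int_\T\eta D_\Gamma$, where
$$
D_\Gamma(\vartheta)=\sum_{\tau:\ \theta(\tau)=\vartheta}r(\tau)\operatorname{sgn}\dot\theta(\tau).
$$
Along a ray, $\theta$ has nondegenerate minima at $\varphi=0$, nondegenerate maxima at $\varphi=\pi$, and no other critical points.

Let $\Gamma_1$ pass through $(\theta,\varphi)=(0,0)$, and let $\Gamma_2$ pass through neither $(0,0)$ nor $(0,\pi)$. Then $D_{\Gamma_2}$ is smooth near $\vartheta=0$. On $\Gamma_1$ we have $\dot r>0$ at $(0,0)$, so the two branches of this minimum contribute $c\sqrt\vartheta+O(\vartheta)$ to $D_{\Gamma_1}$ as $\vartheta\downarrow0$, with $c>0$. All other contributions are smooth for $\vartheta\ge0$ small. Hence $D_{\Gamma_1}$ and $D_{\Gamma_2}$ are not proportional, and a suitable $\eta$ exists.

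\textbf{Step 3.} Suppose that $J\cap\cN$ is also empty for the profiles $\beta+\epsilon_j\eta$, where $0\ne\epsilon_j\to0$. Since $\rho$ is continuous in $(\lambda,\beta)$ and strictly increasing in $\lambda$, the perturbed rotation numbers equal $\ell/q$ at some energies $\lambda_j\to\lambda_0$. There \eqref{closed} holds.

Divide \eqref{closed} by $|\lambda_j-\lambda_0|+|\epsilon_j|$ and pass to the limit along a subsequence. The first variation of $F^q$ is given by \eqref{var}, in which the term with $\cos\varphi$ is periodic. We obtain $(c_1,c_2)\ne(0,0)$ with
$$
c_1\mathcal T(\Gamma)-c_2M_\eta(\Gamma)=0\qquad\text{for all rays }\Gamma .
$$
As $\mathcal T>0$, this contradicts Step 2. So $J$ meets $\cN$ for the profile $\beta+\epsilon\eta$ whenever $\epsilon\ne0$ is small.
\end{proof}

\section{The decay estimate}\label{sec3}

Throughout this section we fix $\lambda\in\cD$ and write $X=(\R^2\setminus\{0\})\times\T$.

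\subsection{An approximate first integral}

\begin{lem}\label{lemI}
There are smooth coordinates $(I,y,\alpha)\in(0,\infty)\times\T^2$ on $X$ such that $I/r$ depends only on $(\theta,\alpha)$ and
$$
Z_\infty=\frac\omega r(\partial_\alpha+\rho\,\partial_y).
$$
Write $dx\,d\alpha=\Delta\,dI\,dy\,d\alpha$. For smooth $c$, let $\bar c(I)$ be the mean of $c$ on the torus $\{I=\mathrm{const}\}$ with respect to $\Delta\,dy\,d\alpha$. Then $Z_\infty v=c-\bar c$ has a smooth solution $v$. On compact ranges of $I$, each derivative of $v$ is bounded in terms of finitely many derivatives of $c$.
\end{lem}

\begin{proof}
Let $\phi$ be a smooth conjugacy, $\phi\circ F_\lambda=\phi+2\pi\rho$. At $\alpha=0$ put $y=\phi(\theta)$ and $I=r\omega/\phi'(\theta)$. Extend these functions by requiring $I$ and $y-\rho\alpha$ to be constant along rays. They are $2\pi$-periodic in $\alpha$, by \eqref{radius} and the identity $(\phi'\circ F_\lambda)F_\lambda'=\phi'$. This gives the coordinates.

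Since $Z_\infty$ preserves $dx\,d\alpha$, the function $\Delta\omega/r$ is invariant under the irrational linear flow, so it depends only on $I$. Hence $(c-\bar c)r/\omega$ has mean zero with respect to $dy\,d\alpha$. The equation $(\partial_\alpha+\rho\partial_y)v=(c-\bar c)r/\omega$ is now solved by Fourier series, using the Diophantine condition.
\end{proof}

Let $Z_T$ be the field \eqref{Z} with the coefficients $k(Tx)$ and $TB(Tx)$. It describes the true rays at scale $T$. In the next lemma, $O(\cdot)$ refers to a function together with all its derivatives. By \eqref{hyp1}, $Z_T=Z_\infty+O(T^{-\mu})$ on compact subsets of $X$.

\begin{lem}\label{lemIT}
On any given compact range of $I$, and for $T$ large, there is a smooth function $I_T$ with
$$
I_T=I+O(T^{-\mu}),\qquad Z_TI_T=O(T^{-2}).
$$
\end{lem}

\begin{proof}
We show by induction that one can achieve $c:=Z_TI_T=O(T^{-j\mu})$. Finitely many steps suffice, so we may start from a larger range of $I$ and shrink it slightly at each step. For $j=1$ take $I_T=I$.

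We have $\int Z_T\psi\,dx\,d\alpha=0$ when $\psi$ has compact support in $X$. The same is true when $\psi$ depends only on $x$ and $\nabla\psi$ has compact support in $\R^2\setminus\{0\}$, because $\int e(\alpha)\,d\alpha=0$. If $\chi'$ is supported inside the range considered, then $\chi(I_T)$ is a sum of two such functions. Thus
$$
\int\chi'(I_T)\,c\,dx\,d\alpha=0 .
$$
In other words, the integral of $c\Delta/\partial_II_T$ with respect to $dy\,d\alpha$ vanishes over every level set of $I_T$. These level sets are graphs $I=\mathrm{const}+O(T^{-\mu})$, and $\partial_II_T=1+O(T^{-\mu})$. It follows that $\bar c=O(T^{-(j+1)\mu})$.

Lemma \ref{lemI} gives $v=O(T^{-j\mu})$ with $Z_\infty v=c-\bar c$. Then
$$
Z_T(I_T-v)=\bar c-(Z_T-Z_\infty)v=O(T^{-(j+1)\mu}). \qedhere
$$
\end{proof}

\subsection{A cut-off that almost commutes with the equation}
Put $P=H_0-\lambda$, $\mathcal C_T=\{T\le r\le2T\}$ and $\mathcal A_T=\{T/L<r<LT\}$.

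\begin{pro}\label{probar}
There is $L>2$ such that, for all large $T$, there are operators $A_\pm$ with the following properties. They map $H^2_{\rm loc}$ into functions in $H^2$ with compact support in $\mathcal A_T$. For $f\in L^2_{\rm loc}$ and $u\in H^2_{\rm loc}$,
\begin{gather}
\|A_\pm f\|\le C\|f\|_{L^2(\mathcal A_T)},\label{b1}\\
\|(A_+-A_-)u\|+\|A_+u-u\|_{L^2(\mathcal C_T)}\le CT^{-1}\|u\|_{L^2(\mathcal A_T)},\label{b2}\\
\|(PA_+-A_-P)u\|\le CT^{-3}\|u\|_{L^2(\mathcal A_T)}.\label{b3}
\end{gather}
\end{pro}

\begin{proof}
We use the classes $S^{m,l}$ and the rules recalled in the Appendix.

\textbf{Step 1. The symbol.} Take $\chi,\chi_0\in C_0^\infty(0,\infty)$ such that $\chi_0=1$ on $[1/2,4]$ and $\chi=1$ near the range of $I$ on $\{1/2\le r\le4\}$. Take $\sigma\in C_0^\infty(\R)$ equal to one near $0$ and supported in $\{|t|\le\frac12\min\kappa^2\}$. For large $|x|$, the vector $\xi+b$ stays away from zero on the support of $\sigma(p-\lambda)$, so $\alpha=\arg(\xi+b)$ is smooth there. Define
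$$
a=\sigma(p-\lambda)\,\chi\big(I_T(x/T,\alpha)\big)+\big(1-\sigma(p-\lambda)\big)\chi_0(r/T).
$$
This family is bounded in $S^{0,0}$. It equals one for $T/2\le r\le4T$, and it is supported in $\{T/L_0\le r\le L_0T\}$ for a fixed $L_0$.

On the surface $p=\lambda$, the bracket $\{p,a\}$ equals
$$
a_0(x,\alpha)=\frac2T\big(\chi'(I_T)Z_TI_T\big)(x/T,\alpha).
$$
Put $a_1=\sigma(p-\lambda)a_0$. By Lemma \ref{lemIT}, $T^3a_1$ is bounded in $S^{0,0}$. The function $\{p,a\}-a_1$ vanishes on $p=\lambda$. Taylor's formula in the coordinates $(x,\alpha,p)$ near that surface, and direct division away from it, give
\begin{equation}\label{bracket}
\{p,a\}=(p-\lambda)g+a_1 .
\end{equation}
Here $Tg$ is bounded in $S^{-1,0}$ and supported in the same annulus as $a$.

\textbf{Step 2. Quantization.} Let $A=\Op(a)$ and $K=\Op(g)$. Because of their supports, $T^3a$ is bounded in $S^{0,3}$ and $T^3g$ is bounded in $S^{-1,2}$. Since $p\in S^{2,0}$, the formulas \eqref{weyl} give, in operator norm,
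\begin{align*}
[P,A]&=-i\Op(\{p,a\})+O(T^{-3}),\\
\tfrac12(PK+KP)&=\Op((p-\lambda)g)+O(T^{-3}).
\end{align*}
Together with \eqref{bracket}, this yields
\begin{equation}\label{inter}
P\big(A+\tfrac i2K\big)-\big(A-\tfrac i2K\big)P=O(T^{-3}).
\end{equation}

Let $L=4L_0$. Take a cut-off $\zeta=\zeta(r/T)$ with compact support in $\mathcal A_T$ and equal to one for $T/(2L_0)\le r\le2L_0T$, and set
$$
A_\pm=\zeta\big(A\pm\tfrac i2K\big)\zeta .
$$
The supports of $1-\zeta$ and of $a,g$ are disjoint. So inserting $\zeta$ changes the symbols by $O(T^{-N})$ in $S^{-2,0}$, for every $N$, and \eqref{inter} remains true for $A_\pm$. As $P$ is local, this gives \eqref{b3}. The bound \eqref{b1} is clear. Finally, \eqref{b2} follows from $\|K\|\le C/T$ and from the fact that $a=1$ for $T/2\le r\le 4T$.
\end{proof}

\subsection{Removing the resonant energies}
Let $H_0^{(j)}$ be the Dirichlet realization of $H_0$ on the disc $\{r<2^j\}$. We have $|(\nabla+ib)u|^2\ge\frac12|\nabla u|^2-|b|^2|u|^2$, and $b,V$ are bounded. Hence $H_0^{(j)}$ has $O(4^j)$ eigenvalues below any fixed level. By the Borel--Cantelli lemma, the set
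$$
\cE_0=\big\{\lambda:\ \operatorname{dist}\big(\lambda,\sigma(H_0^{(j)})\big)<j^{-2}4^{-j}\ \text{ for infinitely many } j\big\}
$$
has measure zero. We define
$$
\cE=(\cE_0\cap\Lambda)\cup\big(\Lambda\setminus(\cN\cup\cD)\big).
$$
This set does not depend on $Q$, and it has measure zero by Theorem \ref{thm1}(i).

\begin{pro}\label{proloc}
Let $\lambda\in\cD\setminus\cE$. For all large $T$, all $z=\lambda+i\varepsilon$ with $\varepsilon\in\R$, and all $u\in H^2_{\rm loc}$,
\begin{equation}\label{local}
\|u\|_{L^2(\mathcal C_T)}\le C(\log T)^2\Big(T^2\|(H-z)u\|_{L^2(\mathcal A_T)}+T^{-\mu}\|u\|_{L^2(\mathcal A_T)}\Big).
\end{equation}
\end{pro}

\begin{proof}
Choose $j$ with $LT\le2^j<2LT$. The function $A_+u$ lies in the domain of $H_0^{(j)}$, and
$$
(H_0^{(j)}-z)A_+u=A_-(H_0-z)u+(PA_+-A_-P)u+i\varepsilon(A_--A_+)u .
$$
The inverse of $H_0^{(j)}-z$ has norm at most $CT^2(\log T)^2$, and also at most $1/|\varepsilon|$. We use the first bound for the first two terms on the right, and the second bound for the last term. By Proposition \ref{probar},
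$$
\|A_+u\|\le C(\log T)^2\Big(T^2\|(H_0-z)u\|_{L^2(\mathcal A_T)}+T^{-1}\|u\|_{L^2(\mathcal A_T)}\Big).
$$
It remains to apply \eqref{b2} and to write $(H_0-z)u=(H-z)u-Qu$, where $|Q|\le CT^{-2-\mu}$ on $\mathcal A_T$.
\end{proof}

\section{Limiting absorption principle. Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{Diophantine energies}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $z=\lambda+i\varepsilon$, $u\in H^2_{\rm loc}\cap L^2_{-s_0}$ and $h=(H-z)u\in L^2_{s+3}$, with $s,s_0\ge0$. Denote by $u_j$ and $h_j$ the $L^2$ norms of $u$ and $h$ on $\mathcal C_{2^j}$. By \eqref{local} there is a fixed $m$ such that, for large $j$,
$$
u_j\le C\,2^{3j}\sum_{|i-j|\le m}h_i+Cj^22^{-\mu j}\sum_{|i-j|\le m}u_i .
$$
Multiply by $w_j=\min(2^{sj},M2^{-s_0j})$. For $|i-j|\le m$ the ratio $w_j/w_i$ is bounded uniformly in $M$, and the sequence $(w_ju_j)$ is in $\ell^2$. We take the $\ell^2$ norm over $j\ge j_0$, with $j_0$ large and independent of $M$. The last term is then absorbed, except for finitely many indices. Letting $M\to\infty$ we obtain
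\begin{equation}\label{apriori}
\|u\|_s\le C\big(\|(H-z)u\|_{s+3}+\|u\|_{L^2(r<R)}\big),
\end{equation}
where $C$ and $R$ do not depend on $u$ or $\varepsilon$.

With $\varepsilon=0$ this proves the rapid decay of tempered solutions. On the kernel of $H-\lambda$, it shows that the norms of $L^2(\R^2)$ and $L^2(r<R)$ are equivalent. By local compactness the kernel has finite dimension.

Suppose now that $\lambda$ is not an eigenvalue and that \eqref{main} fails. By \eqref{apriori} there are $u^{(n)}\in H^2$ and $z_n=\lambda+i\varepsilon_n\to z$ with
$$
\|u^{(n)}\|_{L^2(r<R)}=1,\qquad\|(H-z_n)u^{(n)}\|_{s+3}\to0 .
$$
The sequence is bounded in $L^2_s$ and in $H^2$. A weak limit is a nonzero function $u\in H^2$ with $Hu=zu$. This is impossible, since $\operatorname{Re}z=\lambda$. So \eqref{main} holds.

The resolvent identity and two applications of \eqref{main} give
$$
\|(H-\lambda-i\varepsilon)^{-1}f-(H-\lambda-i\varepsilon')^{-1}f\|_s\le C|\varepsilon-\varepsilon'|\,\|f\|_{s+6}
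$$
for small nonzero $\varepsilon,\varepsilon'$ of any signs. Hence the two limits exist and coincide, and they solve \eqref{helm}. The difference of two tempered solutions is rapidly decaying, so it is in the kernel of $H-\lambda$ and vanishes.
\end{proof}

\subsection{Hyperbolic energies}
We begin with an escape function. The averaging formula in the proof is in the spirit of Lewowicz \cite{Le}.

\begin{lem}\label{lemesc}
If $\lambda\in\cN$, there is $\phi\in C^\infty(\T^2)$ such that $Z_\infty\big(r\phi(\theta,\alpha)\big)\ge1$.
\end{lem}

\begin{proof}
Every orbit of $F_\lambda$ on the circle either converges to an attracting periodic orbit or is a repelling periodic orbit. So $(F_\lambda^j)'$ tends to zero as $j\to+\infty$ or as $j\to-\infty$. By \eqref{radius}, no solution of \eqref{rays} has $r$ bounded on all of $\R$.

We claim that there is $\tau_0>0$ with $r(\tau_0)+r(-\tau_0)\ge3r(0)$ for all solutions. Otherwise there are $\tau_n\to\infty$ and solutions with $r_n(\pm\tau_n)\le3r_n(0)$. Let $r_n$ attain its maximum over $[-\tau_n,\tau_n]$ at $\tau_n'$. If $\tau_n-|\tau_n'|$ is unbounded, we recentre at $\tau_n'$. If it is bounded, then the maximum is at most $Cr_n(0)$, because $|\dot r|\le Cr$, and we keep the centre at $0$. In both cases, after normalizing $r$ at the centre, a subsequence converges to a solution with $r$ bounded on $\R$. This proves the claim.

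Define $r\phi=\int_0^{\tau_0}\big(r(\tau)-r(-\tau)\big)\,d\tau$ as a function of the initial data. Its derivative along the flow of $rZ_\infty$ is $r(\tau_0)+r(-\tau_0)-2r\ge r$.
\end{proof}

We use Mourre's theorem in the following form \cite{M,ABG}. Let $H$ be bounded below, let $A$ be self-adjoint, and suppose that $H$ is of class $C^2(A)$. Let $E$ be the spectral measure of $H$. Suppose that, on an open interval $J$,
\begin{equation}\label{mourre}
E(J)\,i[H,A]\,E(J)\ge cE(J)+\text{compact},\qquad c>0 .
\end{equation}
Then the eigenvalues in $J$ have finite multiplicity and do not accumulate in $J$, and there is no singular continuous spectrum in $J$. For $s>1/2$, the operators $\langle A\rangle^{-s}(H-\lambda\mp i\varepsilon)^{-1}\langle A\rangle^{-s}$ converge as $\varepsilon\downarrow0$, locally uniformly in $\lambda\in J$ away from the eigenvalues.

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
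Fix $\lambda\in\cN$. With $\sigma$ and $\alpha$ as in Proposition \ref{probar}, put
$$
a=\psi(x)\,\sigma(p-\lambda)\,r\phi(\theta,\alpha)\in S^{-\infty,1},\qquad A=\Op(a).
$$
Here $\psi$ is a smooth function that vanishes on a large disc and equals one near infinity.

The operators $A\jx^{-1}$ and $\jx^{-1/2}[A,\jx]\jx^{-1/2}$ are bounded. By Nelson's commutator theorem, $A$ is essentially self-adjoint on the Schwartz space. By interpolation, $\langle A\rangle^s\jx^{-s}$ is bounded for $0\le s\le1$.

The iterated commutators of $H_0$ with $A$ have symbols in $S^{-\infty,0}$, and $(H_0-i)^{-1}$ preserves the Schwartz space. Hence $H_0$ is of class $C^2(A)$. By \eqref{hyp2}, $QA$ is compact, and $QA^2$ and $AQA$ are bounded. So $H$ is of class $C^2(A)$, and $[Q,A]$ is compact.

On $p=\lambda$, Lemma \ref{lemesc} and \eqref{hyp1} give $\{p,a\}\ge2-O(r^{-\mu})$ for large $r$. Thus $\{p,a\}\ge1$ when $r$ is large and $|p-\lambda|$ is small. Since $\{p,a\}$ is bounded, we can choose $C_1$ and $\psi_0\in C_0^\infty(\R^2)$ so that
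$$
a_2:=\{p,a\}+C_1(p-\lambda)^2+\psi_0(x)-\tfrac12\ge c\langle\xi\rangle^4 .
$$
Then $\sqrt{a_2}\in S^{2,0}$, and
$$
i[H_0,A]+C_1(H_0-\lambda)^2+\psi_0-\tfrac12=\Op(\sqrt{a_2})^2+\Op(a_3),\qquad a_3\in S^{3,-1}.
$$
Multiply on both sides by $E(J)$, where $J$ is a short interval around $\lambda$. The terms containing $\psi_0$ and $a_3$ become compact, and so does the error made in replacing $H_0$ by $H$. This gives \eqref{mourre} with $c=\frac12-C_1|J|^2>0$, and Mourre's theorem completes the proof.
\end{proof}

\section{The spectrum. Proof of Theorem \ref{thm3}}\label{sec5}

We need some simple approximate eigenfunctions. Given $\lambda_0\in\Lambda$, choose $\xi$ with $|\xi+\beta(0)e^\perp(0)|^2+V_\infty(0)=\lambda_0$, and choose $\psi\in C_0^\infty(\R^2)$ with $\|\psi\|=1$. Put
$$
\psi_T(x)=T^{-1/2}e^{i\xi\cdot x}\,\psi\big(T^{-1/2}(x-Te(0))\big).
$$
These unit vectors tend weakly to zero. With $\nu=\min(\mu,1/2)$, the assumptions \eqref{hyp1} and \eqref{hyp2} give
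\begin{equation}\label{quasi}
\|(H_t-\lambda_0)\psi_T\|\le C_tT^{-\nu}.
\end{equation}
In particular $\Lambda\subset\sigma(H)$.

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Let $f\in C_0^\infty(\R^2)$ and let $m_f$ be its spectral measure. Suppose that $\lambda\in\cD\setminus\cE$ is not an eigenvalue. Then \eqref{main} gives $\int|\lambda'-\lambda|^{-2}dm_f(\lambda')<\infty$, so that
$$
m_f\big((\lambda-\epsilon,\lambda+\epsilon)\big)=O(\epsilon^2).
$$
A finite measure gives no mass to the set where its symmetric derivative is zero. Hence $H$ has pure point spectrum on $\cD\setminus\cE$.

We saw in Section \ref{sec4} that there is no singular continuous spectrum in $\cN$. Since $|\cE|=0$, the first sentence of (i) follows. Finally, $\cN\subset\sigma(H)$ and the eigenvalues are discrete in $\cN$, so $\cN\subset\sigma_{ac}(H)$. This gives the second sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
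Let $E_t$ be the spectral measure of $H_t$. The potential $Q+t\jx^{-3}$ satisfies \eqref{hyp2}, so all previous results apply to $H_t$, with the same set $\cE$. By Lemma \ref{lemavg} with $W=\jx^{-3}$,
\begin{equation}\label{avg}
\int_\R\|E_t(S)f\|^2\frac{dt}{1+t^2}\le|S|\,\|f\|_{3/2}^2
\end{equation}
for every Borel set $S$. Take $S=\cE$ and let $f$ run through a countable subset of $C_0^\infty$ that is dense in $L^2$. We find that $E_t(\cE)=0$ for almost every $t$. By part (i) and Theorem \ref{thm2}(i), this proves everything except the last sentence.

Let $\lambda_0\in\cD$, $T=2^j$ and $J_T=(\lambda_0-T^{-\nu/2},\lambda_0+T^{-\nu/2})$. By \eqref{quasi}, $\|E_t(\R\setminus J_T)\psi_T\|\to0$ for every $t$. By \eqref{avg} and \eqref{density},
$$
\int_\R\big\|E_t\big(J_T\setminus(\cD\setminus\cE)\big)\psi_T\big\|^2\frac{dt}{1+t^2}\le CT^3\,|J_T\setminus\cD|\le CT^{-1}.
$$
The right-hand side is summable in $j$. Therefore, for almost every $t$,
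$$
\big\|E_t\big(J_T\cap(\cD\setminus\cE)\big)\psi_T\big\|\to1 .
$$
As $\psi_T$ tends weakly to zero, the projection $E_t(J\cap(\cD\setminus\cE))$ has infinite rank for every neighbourhood $J$ of $\lambda_0$. On $\cD\setminus\cE$ the spectrum is pure point, with finite multiplicities. So $J\cap\cD$ contains infinitely many eigenvalues. We conclude by letting $\lambda_0$ run through a countable dense subset of $\cD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Lambda=(0,\infty)$. The negative spectrum is discrete, because the electric potential tends to zero at infinity. Take $\beta$ as in Theorem \ref{thm1}(iii). By Theorem \ref{thm1}(ii), the set $\overline\cD$ is compact, perfect and of positive measure. It is nowhere dense, since it misses the dense open set $\cN$. The rest is Theorem \ref{thm3}.
\end{proof}

\section{Appendix}

We first recall the Weyl calculus \cite[Sections 18.5--18.6]{Ho}. The class $S^{m,l}$ consists of the smooth functions with
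$$
|\nabla_x^j\nabla_\xi^ka|\le C_{jk}\langle\xi\rangle^{m-k}\jx^{l-j}\qquad(j,k\ge0),
$$
and $\Op$ denotes Weyl quantization. Symbols in $S^{0,0}$ give bounded operators on every Sobolev space. Symbols in $S^{m,l}$ with $l<0$ give compact operators from $H^s$ to $H^{s'}$ when $s'<s-m$.

For $a\in S^{m,l}$ and $a'\in S^{m',l'}$, the product $\Op(a)\Op(a')$ has a symbol $a\#a'\in S^{m+m',l+l'}$, and
\begin{equation}\label{weyl}
\begin{aligned}
a\#a'-a'\#a+i\{a,a'\}&\in S^{m+m'-3,\,l+l'-3},\\
a\#a'+a'\#a-2aa'&\in S^{m+m'-2,\,l+l'-2}.
\end{aligned}
\end{equation}
If the supports of $a$ and $a'$ are disjoint, then $a\#a'\in S^{-N,-N}$ for every $N$. All these statements are uniform on bounded sets of symbols.

The next lemma and its proof are due to Herman \cite{Her2}. We include the argument because we need the dependence on $\gamma$.

\begin{lem}\label{lemherman}
There are $c,C>0$ with the following property. Let $0<\gamma\le1$, and let $G$ be the lift of a smooth circle diffeomorphism whose rotation number $\rho$ satisfies
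\begin{equation}\label{dioph}
|q\rho-\ell|\ge\gamma q^{-3/2}\qquad(\ell\in\mathbb Z,\ q\ge1).
\end{equation}
Put $R=\id+2\pi\rho$. If $\delta=\|G-R\|_{C^5}\le c\gamma$, then $G\circ h=h\circ R$ for the lift $h$ of a $C^1$ circle diffeomorphism with $\|h'-1\|_\infty\le C\delta/\gamma$.
\end{lem}

\begin{proof}
Let $Sh=h'''/h'-\frac32(h''/h')^2$ be the Schwarzian derivative, and let $S_0h$ be $Sh$ minus its mean. Consider maps $h$ such that $h-\id\in H^3(\T)$ has mean zero. The differential of $S_0$ at the identity is $d^3/dy^3$. So $S_0$ is a diffeomorphism from a neighbourhood $\mathcal U$ of the identity onto a neighbourhood of $0$ in the space of $L^2$ functions of mean zero.

For $h\in\mathcal U$ put $\Phi=(SG\circ h)(h')^2$, so that $\|\Phi\|_{H^2}\le C\delta$. Let $\psi$ be the solution of mean zero of $\psi\circ R-\psi=\Phi-\bar\Phi$, where $\bar\Phi$ is the mean of $\Phi$. By \eqref{dioph}, $\|\psi\|_{H^{1/2}}\le C\delta/\gamma$. If $c$ is small, the map $h\mapsto S_0^{-1}\psi$ is therefore continuous and compact, and it sends a closed ball of radius $C\delta/\gamma$ around the identity into itself. By Schauder's theorem it has a fixed point $h$.

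The chain rule $S(G\circ h)=\Phi+Sh$ now gives $S_0(G\circ h)=S_0(h\circ R)$. Up to additive constants, both $G\circ h$ and $h\circ R$ lie in $\mathcal U$. Hence $G\circ h=h\circ R+c_0$ for a constant $c_0$. If $c_0\neq0$, then $h^{-1}\circ G\circ h-R$ has a fixed sign and stays away from zero, so the rotation number of $G$ is not $\rho$. Thus $c_0=0$.
\end{proof}

The last lemma is the spectral averaging inequality of \cite{CH}.

\begin{lem}\label{lemavg}
Let $H$ be self-adjoint, let $W\ge0$ be bounded, and let $E_t$ be the spectral measure of $H+tW$. For every Borel set $S$ and every vector $g$,
$$
\int_\R\|E_t(S)W^{1/2}g\|^2\frac{dt}{1+t^2}\le|S|\,\|g\|^2 .
$$
\end{lem}

\begin{proof}
For $\operatorname{Im}z>0$, the function $K(t)=W^{1/2}(H+tW-z)^{-1}W^{1/2}$ is bounded and holomorphic in $\operatorname{Im}t\le0$. If $u=(H-iW-z)^{-1}W^{1/2}g$, then taking imaginary parts gives $\|W^{1/2}u\|^2\le\|g\|\,\|W^{1/2}u\|$. Thus $\|K(-i)\|\le1$. By Poisson's formula,
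$$
\int_\R K(t)\,\frac{dt}{1+t^2}=\pi K(-i).
$$
So the Borel transform of the measure on the left-hand side of the statement is bounded by $\pi\|g\|^2$. Stieltjes inversion finishes the proof.
\end{proof}

\begin{thebibliography}{CHS2}

\bibitem[ABG]{ABG} W. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem[AHK]{AHK} S. Avramska-Lukarska, D. Hundertmark, H. Kova\v{r}\'{\i}k, Absence of positive eigenvalues of magnetic Schr\"odinger operators, arXiv:2003.07294.

\bibitem[BY]{BY} S. Becker, M. Yang, Lenses make many points: pure point spectrum disproves Simon's $L^2$-conjecture, arXiv:2610.31637.

\bibitem[CL]{CL} Y. Colin de Verdi\`ere, Z. Li, Internal waves in 2D domains with ergodic classical dynamics, Probab. Math. Phys. 5 (2024).

\bibitem[CS]{CS} Y. Colin de Verdi\`ere, L. Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, Comm. Pure Appl. Math. 73 (2020).

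\bibitem[CH]{CH} J.-M. Combes, P. Hislop, Localization for some continuous, random Hamiltonians in $d$-dimensions, J. Funct. Anal. 124 (1994).

\bibitem[CHS1]{CHS1} H. Cornean, I. Herbst, E. Skibsted, Spiraling attractors and quantum dynamics for a class of long-range magnetic fields, J. Funct. Anal. 247 (2007).

\bibitem[CHS2]{CHS2} H. Cornean, I. Herbst, E. Skibsted, Classical and quantum dynamics for 2D-electromagnetic potentials asymptotically homogeneous of degree zero, preprint, 2007.

\bibitem[DZ]{DZ} S. Dyatlov, M. Zworski, Microlocal analysis of forced waves, Pure Appl. Anal. 1 (2019).

\bibitem[FS]{FS} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, Comm. Math. Phys. 88 (1983).

\bibitem[GM]{GM} C. G\'erard, A. Martinez, Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee, C. R. Acad. Sci. Paris 306 (1988).

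\bibitem[HMV]{HMV} A. Hassell, R. Melrose, A. Vasy, Spectral and scattering theory for symbolic potentials of order zero, Adv. Math. 181 (2004).

\bibitem[He]{He} I. Herbst, Spectral and scattering theory for Schr\"odinger operators with potentials independent of $|x|$, Amer. J. Math. 113 (1991).

\bibitem[HS]{HS} I. Herbst, E. Skibsted, Quantum scattering for potentials independent of $|x|$: asymptotic completeness for high and low energies, Comm. Partial Differential Equations 29 (2004).

\bibitem[Her1]{Her1} M. Herman, Mesure de Lebesgue et nombre de rotation, Lecture Notes in Math. 597, Springer, 1977.

\bibitem[Her2]{Her2} M. Herman, Simple proofs of local conjugacy theorems for diffeomorphisms of the circle with almost every rotation number, Bol. Soc. Brasil. Mat. 16 (1985).

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

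\bibitem[IS]{IS} T. Ikebe, Y. Sait\=o, Limiting absorption method and absolute continuity for the Schr\"odinger operator, J. Math. Kyoto Univ. 12 (1972).

\bibitem[Le]{Le} J. Lewowicz, Lyapunov functions and topological stability, J. Differential Equations 38 (1980).

\bibitem[MS]{MS} K. Miller, B. Simon, Quantum magnetic Hamiltonians with remarkable spectral properties, Phys. Rev. Lett. 44 (1980).

\bibitem[M]{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981).

\bibitem[PV]{PV} B. Perthame, L. Vega, Energy concentration and Sommerfeld condition for Helmholtz equation with variable index at infinity, Geom. Funct. Anal. 17 (2008).

\bibitem[S]{S} Y. Sait\=o, Schr\"odinger operators with a nonspherical radiation condition, Pacific J. Math. 126 (1987).

\bibitem[SS]{SS} B. Simon, T. Spencer, Trace class perturbations and the absence of absolutely continuous spectra, Comm. Math. Phys. 125 (1989).

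\bibitem[SW]{SW} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986).

\bibitem[Ts]{Ts} M. Tsujii, Rotation number and one-parameter families of circle diffeomorphisms, Ergodic Theory Dynam. Systems 12 (1992).

\bibitem[Y]{Y} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\bibitem[Z]{Z} M. Zubeldia, Energy concentration and explicit Sommerfeld radiation condition for the electromagnetic Helmholtz equation, J. Funct. Anal. 263 (2012).

\end{thebibliography}

\end{document}
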